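\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Optimal Creation of Photonic Time-bin Qubits and Qudits in a Driven Resonant Medium of Finite Optical Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The highest fidelity with which one pass through a driven resonant medium converts a narrowband photon into a prescribed time-bin state is found in closed form, with absorption included and without postselection. The upper bound holds for any level scheme and any dependence of the drive on position and time. An explicit drive in a three-level medium approaches it for any number of bins and any complex amplitudes. At large amplitude optical depth $d$ the error is $1.23/d$ for a balanced qubit and at most $4.93/d$ for an arbitrary qudit. Optimal storage and retrieval with a longitudinally uniform drive loses at least about $5.8/d$. We also find the largest attainable entanglement between two bins, and show that they can violate the CHSH inequality if and only if $d>2$.
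\end{abstract}

\maketitle

\section{\protect\normalsize INTRODUCTION}

A photon spread coherently over several time slots is a convenient carrier of quantum information. The encoding is robust in optical fibers \cite{brend} and extends to any dimension by adding slots. A photon shared by two slots is also an entangled state of two modes \cite{van}, and its nonlocality can be examined through the Wigner function \cite{banas,zava}. Photons that are to interact with atoms must be narrowband, which makes a resonant atomic medium a natural device for preparing such states. The medium also absorbs, however. Its basic resource is the optical depth $d$, defined here so that the undriven medium transmits the fraction $e^{-2d}$ of resonant light.

Two ways of using such a medium are known. Sisakyan and Malakyan \cite{sis} proposed a constant drive that couples two slow fields with unequal group velocities. The photon then splits into two pulses whose weights depend on the drive intensity. Their efficiency of nearly 100\% is obtained with absorption neglected, and the shapes of the two pulses cannot be chosen. We show below that no constant drive produces a balanced qubit with identical bins at a fidelity above $8/\pi^2$. The second way is to store the photon and retrieve it with a shaped control pulse. Gorshkov \emph{et al.} \cite{gorL,gorII} optimized this process over controls that depend only on retarded time. At large $d$ the smallest loss is about $5.8/d$ with backward retrieval, and it is larger with forward retrieval. Their optimum serves as the protocol-independent benchmark for ensemble memories \cite{shin}. It was nearly reached in the time-bin experiment of Novikova \emph{et al.} \cite{nov}. Recently Mohan \emph{et al.} \cite{moh}, again optimizing the time dependence of the control, generated up to ten bins in a memory of about 90\% efficiency.

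In this paper the drive may depend on position as well as on time, and we find the optimum over all such drives. The target is
\begin{equation}
|\psi\rangle=\sum_{k=1}^{M}r_k|1\rangle_{t+(k-1)\tau},\qquad r_1=\cos\theta_0 ,
\label{target}
\end{equation}
where $|1\rangle_t$ is the incoming wave packet, $\sum|r_k|^2=1$ and $0<\theta_0\le\pi/2$. The case $r_1=0$ describes a fully delayed photon. We prove that the fidelity, with a lost photon counted as a failure, cannot exceed
\begin{equation}
F_*=e^{-d(1-\cos\phi)}\cos^2\phi,\qquad \phi+\frac d2\sin\phi=\theta_0 ,
\label{Fstar}
\end{equation}
where $\phi$ is the unique root in $(0,\theta_0)$. We then construct a drive whose fidelity tends to $F_*$ for long pulses, at every $d$. For pulses of any fixed duration it attains the optimal error, $1-F_*\simeq2\theta_0^2/d$, to leading order as $d\to\infty$.

Several ingredients come from earlier work. Partial storage acts as a temporal beam splitter \cite{reim}. The time dependence of our simplest drive is that of the optimal cavity memory \cite{gorI}. Solving the equations of motion for the drive, with a small initial population to keep it finite, is a method of cavity QED \cite{vas}. The closest precedent is stationary frequency conversion in a double-$\Lambda$ medium, where controls that vary along the medium rotate one frequency component into another \cite{lee,juo}. Stefanatos \emph{et al.} \cite{stef} optimized that rotation, and for $\theta_0=\pi/2$ the planar problem at which we arrive is equivalent to theirs. What is new here is the bound for arbitrary time-dependent driving on the whole space of temporal modes, and its attainment for time-bin states with a single quantum field.

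In section II we set up the model, derive the bound, construct the drive and compare it with the earlier methods. Section III treats entanglement and Bell's inequality in the presence of loss, and section IV contains the conclusions. The error estimates and the limits for restricted drives are proved in the appendices.

\section{\protect\normalsize THREE-LEVEL MODEL WITH A SPACE- AND TIME-DEPENDENT DRIVE}

Consider $N$ cold atoms in a sample of length $L$, all initially in the ground state $0$. Co-propagating quantum fields $\hat{\mathcal E}_j$ act on the transitions $0\to j$ with coupling constants $g_j$. Classical fields couple the levels $j\ge1$ among themselves. With the plane-wave factors absorbed in the collective atomic operators $\hat\sigma_{jk}$, the rotating-wave Hamiltonian is
\begin{align}
H=-\hbar\frac NL\int_0^L\dd z\Big[&\sum_j\big(g_j\hat{\mathcal E}_j\hat\sigma_{j0}+h.c.\big)\nonumber\\
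&+\sum_{j,k\ge1}\Omega_{jk}(z,t)\hat\sigma_{jk}\Big].
\end{align}
The matrix $\Omega_{jk}$ is Hermitian and bounded but otherwise arbitrary, and its diagonal contains the detunings. Ref.~\cite{sis} treats $j=1,2$ with constant $\Omega_{12}$. Three levels will suffice to reach the optimum, but the bound allows any number.

Let $\Gamma_j$ be the decay rate of $\hat\sigma_{0j}$. We measure $z$ in units of $L$, the retarded time in units of $1/\Gamma_1$, and all rates in units of $\Gamma_1$, and we put $\gamma_j=\Gamma_j/\Gamma_1$. A single excitation is described by the amplitudes
\begin{equation*}
\Phi_j=\sqrt{\frac{c}{L\Gamma_1}}\langle0|\hat{\mathcal E}_j|\psi_{in}\rangle,\qquad
P_j=\sqrt N\langle0|\hat\sigma_{0j}|\psi_{in}\rangle .
\end{equation*}
The Langevin operators act on vacuum reservoirs and do not contribute to them. The standard weak-field equations \cite{sis,gorII} then read
\begin{align}
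\partial_z\Phi_j&=i\sqrt{d_j\gamma_j}\,P_j,\label{gen1}\\
\partial_tP_j&=-\gamma_jP_j+i\sqrt{d_j\gamma_j}\,\Phi_j+i\sum_k\Omega_{jk}P_k,\label{gen2}
\end{align}
with $d_j=g_j^2NL/(c\Gamma_j)$. A level without a quantum field has $d_j=0$ and may be stable. We write $d=\max_jd_j$. No adiabatic approximation is made in what follows.

The photon enters in field 1 with a normalized envelope $f(t)$ that vanishes outside $[-T,0]$. For $\tau\ge T$ the state (\ref{target}) has the envelope
\begin{equation}
\psi(t)=\cos\theta_0\,f(t)+\sin\theta_0\,h(t),
\end{equation}
where $h$ is normalized and contains all the later bins. In fact $h$ may be any complex envelope supported in a bounded part of $t\ge0$. We take $f$ and $h$ continuously differentiable and define the bandwidth
\begin{equation}
w=\max\big(\|\dot f\|,\|\dot h\|\big).
\end{equation}
Norms and scalar products are integrals over $t$, summed over the fields. For identical bins $w=\|\dot f\|$, whatever their number. The output is a mixture of the vacuum and the wave packet $\Phi_{out}=\Phi(1,t)$, so the efficiency and the fidelity are
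\begin{equation}
\eta=\|\Phi_{out}\|^2,\qquad F=|\langle\psi,\Phi_{out}\rangle|^2 .
\end{equation}

We first derive the bound. Since $\Omega_{jk}$ is Hermitian, the drive drops out of the balance equation that follows from Eqs.~(\ref{gen1}) and (\ref{gen2}):
\begin{align}
\partial_t\sum_j|P_j|^2+\partial_z\sum_j|\Phi_j|^2&=-2\sum_j\gamma_j|P_j|^2\nonumber\\
&\le-\frac2d\sum_j|\partial_z\Phi_j|^2 .
\label{balance}
\end{align}
Thus any change of the wave packet along the medium costs spontaneous emission. Integration over $z$ and $t$ shows that $\partial_z\Phi$ is square integrable. Integration over $t$ alone, with the atoms initially unexcited, gives
\begin{equation}
\partial_z\|\Phi\|^2\le-\frac2d\|\partial_z\Phi\|^2 .
\label{local}
\end{equation}
By the Cauchy--Schwarz inequality this implies $\|\partial_z\Phi\|\le d\|\Phi\|$, so $\|\Phi\|$ never vanishes. We may therefore write $\Phi=e^{-u(z)}n(z,t)$ with $\|n\|=1$ and $u(0)=0$. Because $\mathrm{Re}\langle n,\partial_zn\rangle=0$, Eq.~(\ref{local}) becomes
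\begin{equation*}
(\partial_zu)^2+\|\partial_zn\|^2\le d\,\partial_zu .
\end{equation*}
We integrate over $0\le z\le1$ and apply the Cauchy--Schwarz inequality to each square. From now on $u$ stands for $u(1)$, and $\ell=\int_0^1\|\partial_zn\|\dd z$ is the length of the path of $n$. The result is
\begin{equation}
u^2+\ell^2\le du .
\label{disk}
\end{equation}
For every drive, the point $(u,\ell)$ lies in the disk of radius $d/2$ centered at $(d/2,0)$.

The angle $\Theta(v,v')=\arccos|\langle v,v'\rangle|$ between unit vectors obeys the triangle inequality, and it does not exceed the length of any path joining them on the unit sphere. If the output has exactly the shape $\psi$, then $\ell\ge\theta_0$. Equation (\ref{disk}) then requires $d\ge2\theta_0$ and
\begin{equation}
\eta=e^{-2u}\le\eta_*=\exp\Big(-d+\sqrt{d^2-4\theta_0^2}\Big).
\label{etastar}
\end{equation}

To bound the fidelity of an arbitrary output, we parametrize the edge of the disk by
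\begin{equation}
a=\frac d2(1-\cos\phi),\qquad\theta=\frac d2\sin\phi ,
\label{param}
\end{equation}
and choose $\phi$ as in Eq.~(\ref{Fstar}), so that $\theta+\phi=\theta_0$. The disk lies on one side of its tangent at $(a,\theta)$, which means
\begin{equation}
u\ge a+(\ell-\theta)\tan\phi .
\label{tangent}
\end{equation}
The angle $x=\Theta(\psi,n(1,\cdot))$ satisfies $x\ge\theta_0-\ell$. Concavity of $\ln\cos x$ therefore gives
\begin{equation}
\cos x\le e^{(\phi-x)\tan\phi}\cos\phi\le e^{(\ell-\theta)\tan\phi}\cos\phi .
\label{concave}
\end{equation}
Together these inequalities give $\sqrt F=e^{-u}\cos x\le e^{-a}\cos\phi$. This proves $F\le F_*$ for all pulses, level schemes and drives.

We now show that the bounds can be approached. Keep only levels 0, 1 and 2, with resonant fields and with level 2 metastable, $g_2=\gamma_2=0$. In terms of $\Phi=\Phi_1$, $P=P_1$, $S=P_2$ and $\Omega=\Omega_{12}$, the equations are
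\begin{align}
\partial_z\Phi&=i\sqrt d\,P,\label{e1}\\
\partial_tP&=-P+i\sqrt d\,\Phi+i\Omega S,\label{e2}\\
\partial_tS&=i\Omega^*P.\label{e3}
\end{align}
Equality in Eq.~(\ref{disk}) requires the wave packet to shrink and turn at constant rates. Accordingly we aim at the spiral
\begin{equation}
\Phi(z,t)=e^{-az}\big[f(t)\cos\theta z+h(t)\sin\theta z\big].
\label{spiral}
\end{equation}
Here $a$ and $\theta$ are given by Eq.~(\ref{param}) for any $\phi\in(0,\pi/2]$ such that
\begin{equation}
\theta+\phi/2<\pi/2 .
\label{causal}
\end{equation}
The root of Eq.~(\ref{Fstar}) always meets this condition, and the end point of its spiral has fidelity $F_*$. The choice $\theta=\theta_0$ instead gives the exact shape $\psi$ with efficiency $\eta_*$. That choice meets (\ref{causal}) whenever $\theta_0\le\pi/4$ and $d>2\theta_0$, and for every $\theta_0<\pi/2$ once $d$ is large enough.

Put $\chi(z)=\theta z+\phi/2$, which lies strictly between $0$ and $\pi/2$, and define
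\begin{gather*}
U=f\cos\chi+h\sin\chi,\qquad V=f\sin\chi-h\cos\chi,\\
Q(t)=\int_{-\infty}^t\big(|f|^2-|h|^2\big)\dd t' .
\end{gather*}
Since $f$ precedes $h$, we have $Q\ge0$ and $f^*h=0$. It follows that
\begin{equation}
\partial_zU=-\theta V,\quad\partial_zV=\theta U,\quad 2U^*V=\dot Q\sin2\chi .
\label{UV}
\end{equation}
We also have $a=d\sin^2(\phi/2)$ and $\theta=\sqrt{a(d-a)}$. Equations (\ref{spiral}) and (\ref{e1}) then take the form
\begin{equation}
\sqrt d\,\Phi=e^{-az}\big(\sqrt{d-a}\,U+\sqrt a\,V\big),\quad P=i\sqrt a\,e^{-az}V,
\label{trial}
\end{equation}
and hence
\begin{equation}
-P+i\sqrt d\,\Phi=i\sqrt{d-a}\,e^{-az}U .
\label{comb}
\end{equation}

For a small $\delta>0$ we choose the drive
\begin{equation}
\Omega(z,t)=\sqrt{\frac{\cot(\phi/2)}{2[Q(t)+\delta]}}\Big[\sqrt{\cot\chi}\,f(t)+\sqrt{\tan\chi}\,h(t)\Big].
\label{drive}
\end{equation}
Equivalently, $\Omega=\sqrt{d-a}\,U/\sqrt{R_0}$ with $R_0=\theta(Q+\delta)\sin2\chi$. Take $S=-e^{-az}\sqrt{R_0}$. By Eq.~(\ref{UV}), both sides of Eq.~(\ref{e3}) equal $-e^{-az}\theta U^*V/\sqrt{R_0}$. By Eq.~(\ref{comb}), the right side of Eq.~(\ref{e2}) vanishes.

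These functions therefore fail to be the true solution in only two respects: the term $\partial_tP$ is left over, and $S$ has a small initial value. Appendix A shows that the true output obeys
\begin{equation}
\big\|\Phi_{out}-e^{-a}(f\cos\theta+h\sin\theta)\big\|\le\sqrt\varepsilon ,
\label{err}
\end{equation}
where
\begin{equation}
\varepsilon=\tfrac14w^2(1-e^{-2a})+\theta\delta .
\label{eps1}
\end{equation}
When $\phi$ is the root of Eq.~(\ref{Fstar}), the same appendix gives the right-hand inequality in
\begin{equation}
1-F_*\le1-F\le\big(\sqrt{1-F_*+\varepsilon}+\sqrt\varepsilon\big)^2 .
\label{sandwich}
\end{equation}
Hence $F\to F_*$ as $w,\delta\to0$, at every optical depth.

For shorter pulses the leftover term can be cancelled exactly. Appendix B gives an explicit bounded drive for which Eqs.~(\ref{err}) and (\ref{sandwich}) hold with
\begin{equation}
\varepsilon=\frac{w^2}2\tan^2\frac\phi2\;\ln\frac{\tan(\theta+\phi/2)}{\tan(\phi/2)} .
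\label{eps2}
\end{equation}
For the root of Eq.~(\ref{Fstar}) the logarithm is at most $2\ln\cot(\phi/2)$, and $\phi=2\theta_0/(d+2)+O(d^{-3})$. Thus $\varepsilon=O(w^2d^{-2}\ln d)$, and
\begin{equation}
1-F=\frac{2\theta_0^2}{d}\,[1+o(1)]
\label{asym}
\end{equation}
as $d\to\infty$ with $w^2\ln d/d\to0$. The photon may therefore be spectrally broader than the atomic line.

The drive (\ref{drive}) consists of two beams, each with a fixed longitudinal profile. The write beam has intensity proportional to $\cot\chi$. It is strongest at the entrance, where it keeps the atoms nearly transparent. The read beam has intensity proportional to $\tan\chi$ and is strongest at the exit. Each slice stores the excitation density $\theta e^{-2az}\sin2\chi$, which is exactly what it later needs to amplify the delayed pulse arriving from the slices before it. Condition (\ref{causal}) says that this density is positive. The amplitudes and phases of the later bins are set by the modulation of the read beam.

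We can now compare with the earlier methods. For a balanced qubit, $\theta_0=\pi/4$, Eq.~(\ref{asym}) gives the error $\pi^2/(8d)\simeq1.23/d$. A time-independent drive, such as that of Ref.~\cite{sis}, has $F\le8/\pi^2\simeq0.81$ even without absorption (Appendix C). The value $F_*$ exceeds this for all $d\ge4$. Complete storage and retrieval with a uniform drive has an asymptotic error of at least $5.8/d$ \cite{gorL,gorII}, which is $4.7$ times ours. Partial storage with a uniform drive does not close the gap, since its error is at least $1.6/d$ (Appendix C). Even for a fully delayed photon our error, $\pi^2/(2d)\simeq4.93/d$, is below the uniform-drive optimum for backward retrieval, although the photon leaves in the forward direction.

For a numerical illustration take $^{87}$Rb with $\Gamma_1=2\pi\times3$ MHz and $f\propto\sin^2(\pi t/T)$ of total duration 1 $\mu$s, so that $w^2=1/27$. The experiment \cite{nov} had $d=12$. Its theoretical limit is quoted as $0.45$ including a spin-decay factor $0.82$, that is, $0.55$ without spin decay. At this depth Eq.~(\ref{Fstar}) gives $F_*=0.915$ for the balanced qubit and $F_*=0.70$ for a fully delayed state. Equations (\ref{sandwich}) and (\ref{eps2}) guarantee $F\ge0.90$ and $F\ge0.66$, respectively. At $2d=750$, the depth of Ref.~\cite{moh}, they guarantee $1-F\le0.34\%$ for the balanced qubit within the model.

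The price is a nonuniform drive. In these two qubit examples the intensity profiles of Eq.~(\ref{drive}) vary along the medium by factors of about 16 and 480. Control beams with opposite longitudinal intensity gradients have been realized in cold rubidium \cite{juo}.

Decay of level 2 at a rate $\gamma=\gamma_2<1$ can be included exactly. Multiplying all amplitudes by $e^{\gamma t}$ and rescaling time by $1-\gamma$ restores Eqs.~(\ref{e1})--(\ref{e3}), with the depth $\tilde d=d/(1-\gamma)$. For a qubit this multiplies the late amplitude by $e^{\gamma\tau}$ relative to the early one. The limit (\ref{etastar}) is therefore replaced by
\begin{equation}
\eta\le\frac{\eta_*(\tilde d,\tilde\theta_0)}{r_1^2+|r_2|^2e^{2\gamma\tau}},\qquad
\tan\tilde\theta_0=\frac{|r_2|}{r_1}e^{\gamma\tau}.
\end{equation}
If the transformed data satisfy (\ref{causal}), the drive built from them yields the optimal output up to an error of norm at most $e^{\gamma T}\sqrt{\tilde\varepsilon}$. If instead both upper levels decay at the same rate, as in Ref.~\cite{sis}, the factor $e^{t}$ removes all decay from Eqs.~(\ref{gen1}) and (\ref{gen2}). Conservation of the transformed norm then gives $\eta\le(r_1^2+|r_2|^2e^{2\tau})^{-1}$. This is the reason for choosing level 2 metastable.

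\section{\protect\normalsize NONLOCALITY OF THE LOSSY OUTPUT: THRESHOLD FOR BELL'S INEQUALITY}

We return to an arbitrary medium and drive. The parts of $\Phi_{out}$ at $t<0$ and $t>0$ define an early and a late mode. Write their norms as $X=e^{-u}\cos\vartheta$ and $Y=e^{-u}\sin\vartheta$. The state of the two modes is
\begin{gather}
\hat\rho=|v\rangle\langle v|+(1-\eta)|0,0\rangle\langle0,0|,\nonumber\\
|v\rangle=X|1,0\rangle+Y|0,1\rangle .
\label{rho}
\end{gather}
Since $f$ vanishes at $t>0$, we have $\vartheta\le\Theta(f,n(1,\cdot))\le\ell$. Whatever the shapes of the two modes, Eq.~(\ref{disk}) then gives
\begin{equation}
u^2+\vartheta^2\le du .
\label{disk2}
\end{equation}

The concurrence \cite{woot} of this two-qubit state is $C=2XY=e^{-2u}\sin2\vartheta$. The pair $(2u,2\vartheta)$ obeys Eq.~(\ref{disk}) with $d$ replaced by $2d$. Equations (\ref{tangent}) and (\ref{concave}), applied with $\theta_0=\pi/2$ and $x=|\pi/2-2\vartheta|$, yield
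\begin{equation}
C\le C_*=e^{-d(1-\cos\phi)}\cos\phi,\qquad\phi+d\sin\phi=\frac\pi2 .
\label{Cstar}
\end{equation}
The spiral with this $\phi$ has $\theta+\phi/2=\pi/4$, so it satisfies (\ref{causal}), and its concurrence is $e^{-2a}\sin2\theta=C_*$. Thus $C_*$ is the supremum of the entanglement that the medium can create between the two modes.

Next consider the Clauser--Horne--Shimony--Holt (CHSH) inequality with arbitrary local measurements and no postselection. For two qubits the largest CHSH value is twice the square root of the sum of the two largest squared singular values of the Pauli correlation matrix \cite{horo}. For the state (\ref{rho}) that matrix is $\mathrm{diag}(C,C,1-2\eta)$. A violation therefore occurs if and only if
\begin{equation}
C>\frac1{\sqrt2}\quad\text{or}\quad\eta\Big(1+\frac14\sin^22\vartheta\Big)>1 .
\label{chsh}
\end{equation}

Suppose $d\le2$, so that Eq.~(\ref{disk2}) holds with $d=2$. The root in Eq.~(\ref{Cstar}) is then $\phi\simeq0.541$ and $C<0.65$, which excludes the first alternative. Also $u\ge\vartheta^2/2$, so the left side of the second is at most $e^{-\vartheta^2}(1+\vartheta^2)\le1$. No drive gives a violation.

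Suppose $d>2$. A spiral with small $\theta$ has $a=\theta^2/d+O(\theta^4)$, and
\begin{equation*}
e^{-2a}\Big(1+\frac14\sin^22\theta\Big)=1+\Big(1-\frac2d\Big)\theta^2+O(\theta^4)>1 .
\end{equation*}
By Eq.~(\ref{err}) this strict inequality persists for sufficiently long pulses. Hence $d=2$ is the exact threshold. Close to it the violation is small and comes from a strongly unbalanced qubit.

The Banaszek--W\'odkiewicz test \cite{banas} used in Ref.~\cite{sis} requires more depth. The Wigner function of the state (\ref{rho}) is
\begin{equation*}
W=\frac4{\pi^2}\big[4|X\alpha_1+Y\alpha_2|^2+1-2\eta\big]e^{-2|\alpha_1|^2-2|\alpha_2|^2}.
\end{equation*}
Local theories require $|\mathcal B|\le2$ for
\begin{equation*}
\mathcal B=\frac{\pi^2}4\big[W(0,0)+W(\alpha,0)+W(0,\alpha)-W(\alpha,\alpha)\big].
\end{equation*}
For $X=Y$ and $J=|\alpha|^2$ we obtain
\begin{align}
\mathcal B={}&(1-2\eta)\big(1+2e^{-2J}-e^{-4J}\big)\nonumber\\
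&+4\eta J\big(e^{-2J}-2e^{-4J}\big).
\end{align}
At $J=0.1$ this is $\mathcal B=1.967-4.143\eta$. It reproduces the lossless value $|\mathcal B|\simeq2.2$ of Ref.~\cite{sis} and gives a violation for $\eta\ge0.958$. By Eq.~(\ref{etastar}) and the construction above, $d=29$ suffices. Complete storage and retrieval with a uniform drive, with its loss of $5.8/d$, needs $d$ of about 140 for the same test.

\section{\protect\normalsize CONCLUSIONS}

We have determined how well a driven resonant medium of given optical depth can turn a narrowband photon into a time-bin state of any dimension. The limit follows from a local balance between reshaping and spontaneous emission, and it is approached by write and read beams with opposite intensity gradients. The accepted optimum for storage and retrieval can be exceeded because it assumes a longitudinally uniform drive. The same balance fixes the largest entanglement between two bins and the threshold $d=2$ for a CHSH violation.

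These results concern a single forward pass through a one-dimensional, homogeneously broadened medium with independent spontaneous emission, and they place no limit on the drive power. Cavities, repeated passes and ordered arrays \cite{asen} lie outside the model, as does four-wave-mixing noise. When both $d$ and the bandwidth are finite, Eq.~(\ref{sandwich}) brackets the optimum but does not determine it exactly.

\bigskip

{\protect\normalsize \textbf{APPENDIX A: ERROR OF THE GENERATED STATE}}

Add a source $\sqrt2\,b(z,t)$ to the right side of Eq.~(\ref{e2}), and allow an initial value $S(z,-T)=s(z)$, with $P(z,-T)=0$. The balance equation becomes
\begin{equation*}
\partial_t\big(|P|^2+|S|^2\big)+\partial_z|\Phi|^2=|b|^2-|b-\sqrt2P|^2 .
\end{equation*}
For any input $f$, integration gives
\begin{equation}
\|\Phi(1,\cdot)\|^2\le\|f\|^2+\int|s|^2\dd z+\iint|b|^2\dd z\,\dd t .\tag{A1}
\end{equation}
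For a fixed drive, the linear map $K:(f,s,b)\mapsto\Phi(1,\cdot)$ is therefore a contraction. The physical output is $K(f,0,0)$.

Suppose the spiral solves the modified problem with data $(s,b)$ of squared norm at most $\varepsilon$. Its end point differs from the physical output by $K(0,s,b)$, which proves Eq.~(\ref{err}). For the drive (\ref{drive}) these data are $b=\partial_tP/\sqrt2$ and $|s|^2=\theta\delta e^{-2az}\sin2\chi$. Since $\|\dot V\|\le w$,
\begin{equation*}
\iint|b|^2\dd z\,\dd t\le\frac{aw^2}2\int_0^1e^{-2az}\dd z=\frac{w^2}4(1-e^{-2a}).
\end{equation*}
Together with $\int|s|^2\dd z\le\theta\delta$, this gives Eq.~(\ref{eps1}).

To prove Eq.~(\ref{sandwich}), write $K^\dagger\psi=(p,q)$, where $p$ belongs to the space of inputs and $q$ to the space of pairs $(s,b)$. Then $\|p\|^2+\|q\|^2\le1$ and $F=|\langle p,f\rangle|^2\le\|p\|^2$, so $\|q\|^2\le1-F$. It follows that
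\begin{equation}
\sqrt{F_*}=|\langle\psi,K(f,s,b)\rangle|\le\sqrt F+\sqrt{\varepsilon(1-F)} .\tag{A2}
\end{equation}
As $\sqrt{F_*}+\sqrt F\le2$, we get $F_*-F\le2\sqrt{\varepsilon(1-F)}$. This is the same as $(\sqrt{1-F}-\sqrt\varepsilon)^2\le1-F_*+\varepsilon$, and Eq.~(\ref{sandwich}) follows.

\bigskip

{\protect\normalsize \textbf{APPENDIX B: DRIVE FOR SHORT PULSES}}

Keep $\Phi$ and $P$ of Eq.~(\ref{trial}), and define
\begin{equation}
R=\theta Q\sin2\chi-a|V|^2+\sigma,\qquad\sigma(z)=\frac{a^2w^2}{\theta\sin2\chi}.\tag{B1}
\end{equation}
We first check that $R$ is positive. For $t\le0$,
\begin{equation*}
|f(t)|^2=2\,\mathrm{Re}\int_{-\infty}^tf^*\dot f\,\dd t'\le2w\sqrt Q .
\end{equation*}
For $t\ge0$ we have $Q=\int_t^\infty|h|^2\dd t'$, and likewise $|h|^2\le2w\sqrt Q$. With $\nu=\max(\sin^2\chi,\cos^2\chi)<1$,
\begin{equation*}
a|V|^2\le2a\nu w\sqrt Q\le\theta Q\sin2\chi+\nu^2\sigma .
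\end{equation*}
Hence $R\ge(1-\nu^2)\sigma$, which is bounded away from zero on $0\le z\le1$.

Now set
\begin{gather}
\Omega=e^{-i\xi}\,\frac{\sqrt{d-a}\,U-\sqrt a\,\dot V}{\sqrt R},\qquad S=-e^{-az+i\xi}\sqrt R,\nonumber\\
\xi(z,t)=a\int_{-T}^t\frac{\mathrm{Im}(V^*\dot V)}R\,\dd t' .\tag{B2}
\end{gather}
This drive is bounded and vanishes outside the pulses. The phase $\xi$ is zero if each bin has a constant phase.

By Eq.~(\ref{comb}), the right side of Eq.~(\ref{e2}) equals $i\sqrt a\,e^{-az}\dot V=\partial_tP$. Equation (\ref{e3}) reduces to
\begin{equation*}
\tfrac12\dot R+iR\dot\xi=\theta U^*V-a\dot V^*V .
\end{equation*}
Its real part holds by Eqs.~(\ref{UV}) and (B1), and its imaginary part is the definition of $\xi$. All three equations of motion are thus satisfied exactly. In the notation of Appendix A, $b=0$ and $|s|^2=e^{-2az}\sigma$. Therefore
\begin{equation*}
\int_0^1|s|^2\dd z\le\frac{a^2w^2}{2\theta^2}\Big[\ln\tan\chi\Big]_{\chi=\phi/2}^{\chi=\theta+\phi/2}.
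\end{equation*}
Since $a/\theta=\tan(\phi/2)$, this is Eq.~(\ref{eps2}).

\bigskip

{\protect\normalsize \textbf{APPENDIX C: LIMITS FOR CONSTANT AND UNIFORM DRIVES}}

If $\Omega_{jk}$ does not depend on time, the medium multiplies the spectrum $\hat f(\omega)$ by a transmission amplitude of modulus at most one. Let the target be $[y(t)+e^{i\beta}y(t-\tau)]/\sqrt2$. Here $y$ is any normalized envelope of duration at most $\tau$, and it need not equal $f$. With $m(\omega)=\sqrt2\,|\cos[(\omega\tau+\beta)/2]|$,
\begin{align*}
F&\le\Big(\int m\,|\hat f||\hat y|\,\frac{\dd\omega}{2\pi}\Big)^2\\
&\le\int m\,|\hat f|^2\frac{\dd\omega}{2\pi}\int m\,|\hat y|^2\frac{\dd\omega}{2\pi}.
\end{align*}
Expand the periodic function $m$ in its absolutely convergent Fourier series. The autocorrelations of $f$ and $y$ vanish at all nonzero multiples of $\tau$, so only the mean value $2\sqrt2/\pi$ contributes to each integral. Hence
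\begin{equation}
F\le8/\pi^2 .\tag{C1}
\end{equation}

Now let the drive in Eqs.~(\ref{e1})--(\ref{e3}) depend on time but not on $z$. A uniform detuning may be added. We use the following result of Refs.~\cite{gorL,gorII}. In the absence of input light, the fraction of an atomic excitation that is emitted forward is at most the largest eigenvalue $\lambda_d$ of the kernel $\frac d2e^{-d(z+z')/2}I_0(d\sqrt{zz'})$ on $[0,1]$. The conservation law from which this is derived contains $P$ and $S$ symmetrically, so the excitation may reside in either. Those papers also show that storage followed by retrieval has efficiency at most $\lambda_d^2$, and they find $1-\lambda_d\simeq2.9/d$ at large $d$.

Let $\mathcal N$ be the atomic excitation at $t=0$, and let $X$ and $Y$ be as in section III. Integrate Eq.~(\ref{balance}) over $t<0$ and over $z$. The norm of the early field falls from 1 to $X$, so the Cauchy--Schwarz inequality gives
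\begin{equation*}
\mathcal N\le1-X^2-\frac2d(1-X)^2 .
\end{equation*}
Using $Y^2\le\lambda_d\mathcal N$ and $F\le X^2+Y^2$, we find
\begin{equation}
1-F\ge(\lambda_d^{-1}-1)Y^2+\frac2d(1-X)^2 .\tag{C2}
\end{equation}
For $\theta_0=\pi/4$ we have $F\le(X+Y)^2/2$, so $F\to1$ forces $X,Y\to1/\sqrt2$. With the quoted value of $\lambda_d$, every uniform drive therefore has
\begin{equation*}
\liminf_{d\to\infty}d\,(1-F)\ge\frac{2.9}2+2\Big(1-\frac1{\sqrt2}\Big)^2\simeq1.6 .
\end{equation*}
This exceeds the value $\pi^2/8\simeq1.23$ attained in section II.

\begin{thebibliography}{99}

\bibitem{brend} J. Brendel, N. Gisin, W. Tittel, and H. Zbinden, Phys. Rev. Lett. {\bf 82}, 2594 (1999).

\bibitem{van} S. J. van Enk, Phys. Rev. A {\bf 72}, 064306 (2005).

\bibitem{banas} K. Banaszek and K. W\'odkiewicz, Phys. Rev. Lett. {\bf 82}, 2009 (1999).

\bibitem{zava} M. D'Angelo, A. Zavatta, V. Parigi, and M. Bellini, Phys. Rev. A {\bf 74}, 052114 (2006).

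\bibitem{sis} N. Sisakyan and Yu. Malakyan, \emph{Creation of a photonic time-bin qubit via parametric interaction of photons in a driven resonant medium}, arXiv preprint (December 2009).

\bibitem{gorL} A. V. Gorshkov, A. Andr\'e, M. Fleischhauer, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. {\bf 98}, 123601 (2007).

\bibitem{gorII} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A {\bf 76}, 033805 (2007).

\bibitem{shin} K. Shinbrough, B. Hunt, and V. O. Lorenz, arXiv:2008.13638.

\bibitem{nov} I. Novikova, N. B. Phillips, and A. V. Gorshkov, Phys. Rev. A {\bf 78}, 021802(R) (2008).

\bibitem{moh} J. Mohan \emph{et al.}, \emph{Deterministic photon waveform adaptation for quantum connectivity}, arXiv:2609.26889.

\bibitem{reim} K. F. Reim \emph{et al.}, Phys. Rev. Lett. {\bf 108}, 263602 (2012).

\bibitem{gorI} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A {\bf 76}, 033804 (2007).

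\bibitem{vas} G. S. Vasilev, D. Ljunggren, and A. Kuhn, New J. Phys. {\bf 12}, 063024 (2010); J. Dilley, P. Nisbet-Jones, B. W. Shore, and A. Kuhn, Phys. Rev. A {\bf 85}, 023834 (2012).

\bibitem{lee} C.-Y. Lee \emph{et al.}, Opt. Express {\bf 24}, 1008 (2016).

\bibitem{juo} J.-Y. Juo, J.-K. Lin, C.-Y. Cheng, Z.-Y. Liu, I. A. Yu, and Y.-F. Chen, Phys. Rev. A {\bf 97}, 053815 (2018); arXiv:1804.03306.

\bibitem{stef} D. Stefanatos, A. Smponias, H. R. Hamedi, and E. Paspalakis, Opt. Lett. {\bf 45}, 6090 (2020); arXiv:2112.13615.

\bibitem{woot} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).

\bibitem{horo} R. Horodecki, P. Horodecki, and M. Horodecki, Phys. Lett. A {\bf 200}, 340 (1995).

\bibitem{asen} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X {\bf 7}, 031024 (2017).

\end{thebibliography}
\end{document}
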